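\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\newcommand\Cc{\mathcal{C}}
\newcommand\Dc{\mathcal{D}}
\newcommand\Sc{\mathcal{S}}
\newcommand\Rb{\mathbb{R}}
\newcommand\one{\mathbf{1}}
\newcommand\id{\mathrm{id}}
\newcommand\op{\mathrm{op}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\End{\mathrm{End}}
\newcommand\Nat{\mathrm{Nat}}
\newcommand\Pro{\mathrm{Pro}}
\newcommand\zz{\mathfrak{z}}
\newcommand\oti{\otimes}

\title{Morita classes of algebras in arbitrary tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

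\begin{abstract}
The full centre $Z(A)$ of an algebra $A$ in a tensor category, finite or not, is a
commutative pro-algebra with a half-braiding. Let $A$ be simple and exact, and let
$B$ be any algebra. We prove that there is a morphism $Z(A)\to Z(B)$ if and only if
$B$ is Morita equivalent to the tensor product of $A$ with an ordinary
finite-dimensional algebra. This holds for all tensor categories over a perfect
field and for finite tensor categories over any field. In particular, over an
algebraically closed field the full centre is a complete Morita invariant of simple
exact algebras. Exactness cannot be omitted: the Delannoy category contains
infinitely many Morita classes of simple algebras whose full centre is the tensor
unit.
\end{abstract}

\section{Introduction and summary}\label{sec:intro}

A finite-dimensional simple algebra over a field is determined up to Morita
equivalence by its centre $K$ and a class in the Brauer group of $K$. For an
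algebra in a tensor category the appropriate replacement of the centre is the full
centre, and one may ask how much of this classical statement survives.

Kong and Runkel \cite[thm.\,1.1]{KR} showed that in a modular tensor category the
full centre separates the Morita classes of simple non-degenerate algebras. Davydov
\cite{Da} defined the full centre in general monoidal categories and proved its
Morita invariance. The theorem of Kong and Runkel was extended to fusion categories
in \cite[prop.\,4.8]{DMNO}. The most general result so far is due to Shimizu and
Yadav \cite{SY}, who build on \cite{CSZ,OU}: for a finite tensor category over an
algebraically closed field, the full centre is a bijection from Morita classes of
simple algebras to isomorphism classes of Lagrangian algebras in the Drinfeld
centre.

In these comparison results the category is finite, the field is algebraically
closed, and both algebras are simple. We remove the finiteness assumption, allow
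other fields, and impose no condition at all on one of the two algebras. The other
algebra has to be simple and exact. In a finite tensor category every simple algebra
is exact \cite{CSZ}, so it is natural to expect that simplicity suffices in general.
We show that it does not.

\bigskip

By a \emph{tensor category} over a field $\Bbbk$ we mean an essentially small
$\Bbbk$-linear abelian rigid monoidal category $\Cc$ with $\End(\one)=\Bbbk$, whose
objects have finite length and whose morphism spaces are finite-dimensional. We take
$\Cc$ to be strict. It is \emph{finite} if it has enough projectives and finitely
many simple objects up to isomorphism. Algebras are unital, non-zero, and are objects
of $\Cc$ itself. Two algebras are \emph{Morita equivalent} if there is an invertible
bimodule between them.

An algebra $A$ is \emph{simple} if it is simple as a bimodule over itself, and
\emph{exact} if $\oti_A$ is exact in both variables. The non-degenerate algebras of
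\cite{KR} are exact, because for them $M\oti_A N$ is a natural direct summand of
$M\oti N$. If $A$ is simple, its bimodule endomorphisms form a finite field extension
$K=\End_{A|A}(A)$ of $\Bbbk$. Every finite-dimensional $K$-algebra $R$ then gives an
algebra $R\oti_K A$ in $\Cc$. We write $\zz(R)$ for the ordinary centre of $R$.

The \emph{full centre} $Z(A)$ is the universal object acting naturally on all right
$A$-modules. If $\Cc$ is not finite it need not have finite length, and we define it
as a pro-object (section \ref{sec:pre-full}). It is an algebra and carries a
half-braiding. A \emph{morphism} of full centres is a unital algebra map which is
compatible with the half-braidings. For finite $\Cc$ these are the usual notions.

\begin{thm}\label{thm:main}
Let $\Cc$ be a tensor category over $\Bbbk$, and assume that $\Bbbk$ is perfect or
that $\Cc$ is finite. Let $A$ be a simple exact algebra in $\Cc$, let
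$K=\End_{A|A}(A)$, and let $B$ be any algebra in $\Cc$. The following are equivalent.
\begin{itemize}
\item[(i)] $B$ is Morita equivalent to $R\oti_K A$ for some finite-dimensional
$K$-algebra $R$.
\item[(ii)] There is a morphism $Z(A)\to Z(B)$.
\end{itemize}
For $R$ as in (i) one has $Z(B)\cong\zz(R)\oti_K Z(A)$. Moreover $Z(B)\cong Z(A)$ if
and only if $\zz(R)=K$, and $B$ is simple if and only if $R$ is simple.
\end{thm}

Since a finite-dimensional simple algebra over an algebraically closed field is a
matrix algebra, this has the following immediate consequence.

\begin{cor}\label{cor:main}
In the setting of theorem \ref{thm:main}, let $B$ be simple. Then $Z(A)\cong Z(B)$ if
and only if $B$ is Morita equivalent to $D\oti_K A$ for a central simple $K$-algebra
$D$. If $\Bbbk$ is algebraically closed, then $Z(A)\cong Z(B)$ if and only if $A$ and
$B$ are Morita equivalent.
\end{cor}

Our second theorem shows that exactness is needed, even in a semisimple symmetric
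category over $\mathbb{C}$.

\begin{thm}\label{thm:counter}
Let $\Dc$ be the Delannoy category over any field. There are infinitely many pairwise
Morita inequivalent simple algebras $A$ in $\Dc$ with $Z(A)\cong\one$. None of them
is exact.
\end{thm}

\begin{rema}\label{rem:intro}
(i) For finite $\Cc$ over an algebraically closed field, corollary \ref{cor:main} is
the injectivity part of the bijection in \cite{SY}. We do not extend the surjectivity
part. Over other fields the algebra $D$ cannot be omitted, as the quaternions in the
category of real vector spaces show.

\smallskip\noindent
(ii) Exact algebras are also called absolutely flat. Coulembier and Sherman \cite{CS}
ask whether every artinian simple algebra in the ind-completion of a tensor category
is absolutely flat. They obtain a simple commutative ind-algebra which is not
absolutely flat, but it is not known to be artinian. Theorem \ref{thm:counter}
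answers the question in the negative, with algebras of finite length. It does not
settle the commutative case.

\smallskip\noindent
(iii) One could also define the full centre as an ind-object. With that definition
corollary \ref{cor:main} is false, already for non-degenerate algebras in a Tannakian
category over $\mathbb{C}$ (proposition \ref{prop:ind}).

\smallskip\noindent
(iv) Theorem \ref{thm:main} leaves out infinite categories over imperfect fields. The
assumption on $\Bbbk$ or $\Cc$ enters only through lemma \ref{lem:simple}\,(iii). For
$A=\one$, removing it from that lemma is the problem of extension of scalars for
tensor categories, which is listed as open in \cite{CS}.

\smallskip\noindent
(v) The idea of recovering $A$ from the algebra underlying $Z(A)$ goes back to
\cite[prop.\,4.3]{KR}. Proposition \ref{prop:stage} below is a local version of that
result and of its non-semisimple form in \cite{SY}. Localising to finitely generated
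abelian subcategories is the standard device of Tannaka reconstruction \cite{De}.
\end{rema}

Section \ref{sec:prelim} contains the facts on modules, exact algebras and full
centres that we use. The two implications of theorem \ref{thm:main} are proved in
sections \ref{sec:i-to-ii} and \ref{sec:ii-to-i}. Section \ref{sec:counter} contains
the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modules and internal Homs}

The two duals of an object $U$ are normalised by
$\Hom(X\oti U,Y)\cong\Hom(X,Y\oti U^\vee)$ and
$\Hom(U\oti X,Y)\cong\Hom(X,{}^\vee U\oti Y)$. Tensoring with a non-zero object is
exact and faithful. We refer to \cite{EGNO} for these and other basic facts.

Modules are right modules unless stated otherwise. The category $\Cc_A$ of
$A$-modules is a left $\Cc$-module category, and every module $M$ is a quotient of the
free module $M\oti A$. Right exact module functors $\Cc_A\to\Cc_B$ are given by
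tensoring with bimodules. Hence $A$ and $B$ are Morita equivalent iff
$\Cc_A\simeq\Cc_B$ as module categories. In that case their monoidal categories of
bimodules are equivalent. So $A$ and $B$ have isomorphic lattices of two-sided ideals,
and $\End_{A|A}(A)\cong\End_{B|B}(B)$.

The internal Hom is defined by $\Hom(X,[M,N]_A)\cong\Hom_A(X\oti M,N)$. It satisfies
\begin{equation}\label{eq:ihom}
 [M,N]_A\cong(M\oti_A{}^\vee N)^\vee,\quad
 [U\oti A,N]_A\cong N\oti U^\vee,\quad
 [M,U\oti N]_A\cong U\oti[M,N]_A .
\end{equation}
By the first formula, $A$ is exact iff $[-,-]_A$ is exact in both variables. Exactness
in one variable suffices, by the usual balancing of Tor. For finite $\Cc$ our notion
therefore agrees with that of \cite{EO,CSZ}, which asks that $U\oti M$ be projective
whenever $U$ is projective.

We call a module $P$ a \emph{progenerator} if $[P,-]_A$ is exact and faithful. The
next lemma is standard, cf.\ \cite[sect.\,7.10]{EGNO}.

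\begin{lemma}\label{lem:morita}
Let $P$ be a progenerator and $E=[P,P]_A$. Then $[P,-]_A:\Cc_A\to\Cc_E$ is an
equivalence of module categories with inverse $-\oti_E P$. In particular $P$ is an
invertible $E$-$A$-bimodule, and every $A$-module is a quotient of some $U\oti P$.
\end{lemma}

\begin{proof}
The functor $[P,-]_A:\Cc_A\to\Cc$ is right adjoint to $-\oti P$. Being exact and
faithful, it is monadic by Beck's theorem. By \eqref{eq:ihom} the monad is $-\oti E$.
\end{proof}

\subsection{Properties of simple exact algebras}

Let $A$ be simple and $K=\End_{A|A}(A)$. The field $K$ acts on every module
$M\cong M\oti_A A$, and this makes $\Cc_A$ a $K$-linear category. For a
finite-dimensional $K$-vector space $V$, the bimodule $V\oti_K A$ is a direct sum of
$\dim_K V$ copies of $A$. A module over $R\oti_K A$ is an $A$-module with a $K$-linear
right action of $R$ by module maps.

\begin{lemma}\label{lem:simple}
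Let $A$ be a simple algebra and $R$ a finite-dimensional $K$-algebra.
\begin{itemize}
\item[(i)] The ideals of $R\oti_K A$ are the $I\oti_K A$ with $I$ an ideal of $R$. The
endomorphism algebra of $R\oti_K A$ as a bimodule over itself is $\zz(R)$.
\item[(ii)] If $A$ is exact, every non-zero $A$-module is a progenerator.
\item[(iii)] Assume that $\Bbbk$ is perfect or that $\Cc$ is finite. If $A$ is exact
and $R$ is simple, then $R\oti_K A$ is simple and exact.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The $A$-sub-bimodules of $R\oti_K A$ are the $V\oti_K A$ for subspaces
$V\subset R$, and its $A$-bimodule endomorphisms are the $K$-linear endomorphisms of
$R$. Imposing compatibility with the two actions of $R$ gives both claims.

(ii) Let $M,N\neq0$. We have to show that $[M,N]_A\ne0$. The action on $N$
corresponds to a module map $A\to{}^\vee N\oti N$. Its kernel is the annihilator of
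$N$, which is a proper ideal and hence zero. If $[M,N]_A=0$, then \eqref{eq:ihom}
gives $[M,A]_A=0$ and $[M,M\oti A]_A=0$. By exactness $[M,M]_A=0$, contradicting
$\id_M\ne0$.

(iii) Simplicity follows from (i). In a finite tensor category over an arbitrary
field, simple algebras are exact \cite[thm.\,7.1]{CSZ}. If $\Bbbk$ is perfect, then
$R$ is separable over $K$. For modules $M,N$ over $R\oti_K A$, the algebra
$R\oti_K R^\op$ acts on $[M,N]_A$, and a separability idempotent projects onto
$[M,N]_{R\oti_K A}$. This bifunctor is thus a direct summand of an exact one.
\end{proof}

\subsection{The full centre}\label{sec:pre-full}

Let $\Pro\,\Cc$ be the category of formal cofiltered limits of objects of $\Cc$. The
tensor product extends termwise to an exact tensor product on $\Pro\,\Cc$, and module
functors extend termwise as well. For $Y\in\Cc$ one has
$\Hom(\varprojlim X_i,Y)=\varinjlim\Hom(X_i,Y)$. Thus a morphism from a pro-object to
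$Y$ factors through some term $X_i$, and an equation between such morphisms already
holds at some term.

Let $A$ be any algebra. For $X\in\Pro\,\Cc$, let $\Nat_A(X)$ be the space of families
of module maps $\theta_M:X\oti M\to M$ which are natural in $M\in\Cc_A$. The component
$\theta_M$ determines the components at all subquotients of $M$.

For a module $M$, let $\langle M\rangle$ be the full subcategory of subquotients of
finite direct sums of copies of $M$. It has a projective generator
\cite[prop.\,2.14]{De}. We call a non-zero module $P$ a \emph{stage} if it is a
projective generator of $\langle P\rangle$. The categories $\langle P\rangle$ form a
directed family exhausting $\Cc_A$. For a stage $P$ put $\Lambda=\End_A(P)$. Then
\begin{equation}\label{eq:stage}
 V\longmapsto V\oti_\Lambda P
\end{equation}
is an equivalence from finite-dimensional right $\Lambda$-modules to
$\langle P\rangle$, with inverse $\Hom_A(P,-)$. A natural family on $\langle P\rangle$
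is therefore the same as a module map $X\oti P\to P$ commuting with $\Lambda$. Such
maps are represented by the commutant $Z_P$ of $\Lambda$ in the algebra $[P,P]_A$. If
$\langle P\rangle\subset\langle P'\rangle$, restriction gives an algebra map
$Z_{P'}\to Z_P$.

\begin{defn}
The full centre of $A$ is the algebra $Z(A)=\varprojlim_P Z_P$ in $\Pro\,\Cc$.
\end{defn}

By construction $\Hom(X,Z(A))\cong\Nat_A(X)$. We denote the universal family by
$\rho_M:Z(A)\oti M\to M$. It makes each $M$ a left $Z(A)$-module, and $\rho_A$ is left
multiplication through an algebra map $\pi:Z(A)\to A$. By duality, morphisms
$X\to U\oti Z(A)$ correspond to natural families $X\oti M\to U\oti M$. So for
$U\in\Cc$ there is a unique $\sigma_U:Z(A)\oti U\to U\oti Z(A)$ with
\begin{equation}\label{eq:sigma}
 \rho_{U\oti M}=(\id_U\oti\rho_M)\circ(\sigma_U\oti\id_M)
 \qquad\text{for all } M\in\Cc_A .
\end{equation}
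This is the half-braiding of $Z(A)$. A morphism $f:Z(A)\to Z(B)$ is an algebra map with
$\sigma_U\circ(f\oti\id_U)=(\id_U\oti f)\circ\sigma_U$ for all $U$.

If $\Cc$ is finite, then $\Cc_A=\langle P\rangle$ for some $P$. In this case $Z(A)$ is
the end $\int_M[M,M]_A$ in $\Cc$, which is the usual full centre or adjoint algebra
\cite{Da,Sh}.

We say that $\tau\in\Nat_B(Z(A))$ is \emph{central} if it obeys \eqref{eq:sigma} with
$\tau$ in place of $\rho$, for all $B$-modules. Central families can be transported
along equivalences of module categories.

\begin{lemma}\label{lem:formula}
Let $\tau\in\Nat_B(Z(A))$ be central and put
$\psi=\tau_B\circ(\id\oti\eta_B):Z(A)\to B$, where $\eta_B$ is the unit. For every
$B$-module $N$ with action $a_N$,
\[
 \tau_N=a_N\circ(\id_N\oti\psi)\circ\sigma_N .
\]
\end{lemma}

\begin{proof}
Since $a_N:N\oti B\to N$ is a module map, we have
\[
 \tau_N\circ(\id\oti a_N)=a_N\circ\tau_{N\oti B}
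 =a_N\circ(\id_N\oti\tau_B)\circ(\sigma_N\oti\id_B).
\]
Now precompose with $\id\oti\id_N\oti\eta_B$.
\end{proof}

\section{Morita equivalence gives a morphism of full centres}\label{sec:i-to-ii}

An equivalence of module categories $\Cc_A\simeq\Cc_B$ identifies $\Nat_A$ with
$\Nat_B$ and respects \eqref{eq:sigma}. Morita equivalent algebras therefore have
isomorphic full centres, as in \cite{Da}. It remains to compute the full centre of
$R\oti_K A$. The action of $K$ on modules makes $Z(A)$ a $K$-algebra, compatibly with
$\sigma$.

\begin{lemma}\label{lem:ZRA}
Let $A$ be simple and let $R$ be a finite-dimensional $K$-algebra. Then
$Z(R\oti_K A)\cong\zz(R)\oti_K Z(A)$.
\end{lemma}

\begin{proof}
Let $N$ be a module over $R\oti_K A$. By naturality $\rho_N$ commutes with $R$, so
$\zz(R)\oti_K Z(A)$ acts naturally on $N$. This gives an algebra map
$\zz(R)\oti_K Z(A)\to Z(R\oti_K A)$ compatible with the half-braidings. We show that it
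is bijective on $\Hom(X,-)$ for every pro-object $X$.

Let $\theta\in\Nat_{R\oti_K A}(X)$. Its component at an induced module $R\oti_K M$ is
determined by the restriction $X\oti M\to R\oti_K M$. These restrictions are natural in
$M\in\Cc_A$, so they form an element of $R\oti_K\Nat_A(X)$. Naturality of $\theta$ with
respect to left multiplication by $R$ says that this element lies in
$\zz(R)\oti_K\Nat_A(X)$. It determines $\theta$, because every module is a quotient of
an induced one. This construction is inverse to the map above.
\end{proof}

\begin{proof}[Proof of (i)$\,\Rightarrow$(ii) and of the last assertions in theorem
\ref{thm:main}]
By Morita invariance and lemma \ref{lem:ZRA} we have $Z(B)\cong\zz(R)\oti_K Z(A)$. The
inclusion $K\subset\zz(R)$ gives a morphism $Z(A)\to Z(B)$, which is invertible if
$\zz(R)=K$.

Conversely, suppose that $Z(A)\cong Z(B)$. The maps $\one\to Z(B)$ compatible with the
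half-braiding correspond to natural endomorphisms $\theta$ of $\id_{\Cc_B}$ with
$\theta_{U\oti N}=\id_U\oti\theta_N$, that is, to elements of $\End_{B|B}(B)$. The same
holds for $A$. Lemma \ref{lem:simple}\,(i) then gives
$\dim_\Bbbk\zz(R)=\dim_\Bbbk K$, so $\zz(R)=K$. The claim on simplicity also follows
from lemma \ref{lem:simple}\,(i).
\end{proof}

\section{A morphism of full centres gives a Morita equivalence}\label{sec:ii-to-i}

Throughout this section $\Cc$, $A$ and $K$ are as in theorem \ref{thm:main}.

\subsection{The finite stages of the full centre}

Let $P$ be a stage, $\Lambda=\End_A(P)$, and $A_P=\Lambda^\op\oti_K A$. Then $P$ is an
$A_P$-module and $Z_P=[P,P]_{A_P}$. The algebra $A_P$ is in general not exact, but the
following holds.

\begin{prop}\label{prop:stage}
$P$ is a progenerator over $A_P$. In particular it is an invertible
$Z_P$-$A_P$-bimodule.
\end{prop}

\begin{proof}
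Unlabelled internal Homs are taken over $A_P$. Choose an exact sequence
$0\to M_1\to M_0\to P\to0$ of $A_P$-modules with $M_0$ free, and set
\[
 \epsilon(N)=\mathrm{coker}\big([M_0,N]\to[M_1,N]\big).
\]
The functor $[M_0,-]$ is exact by \eqref{eq:ihom}. For a short exact sequence
$0\to N'\to N\to N''\to0$ the snake lemma therefore gives an exact sequence
\[
 [P,N]\to[P,N'']\to\epsilon(N')\to\epsilon(N)\to\epsilon(N'').
\]
It is enough to show that $\epsilon(N)=0$ and $[P,N]\ne0$ for all simple $N$. Indeed,
$\epsilon$ then vanishes on all modules by induction on the length, so $[P,-]$ is
exact, and it kills no non-zero module.

Let $N$ be simple. For each ideal $I$ of $\Lambda$, the submodule $IN$ is $0$ or $N$.
Hence $\Lambda$ acts on $N$ through a simple quotient algebra $D$. Put
$\bar A=D^\op\oti_K A$, and $\bar M=D\oti_\Lambda M$ for an $A_P$-module $M$. Then
\[
 [M,N]=[\bar M,N]_{\bar A},
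\]
and $\bar A$ is simple and exact by lemma \ref{lem:simple}\,(iii).

The functor \eqref{eq:stage} is exact. Computing with a free resolution of $D$, we find
$\mathrm{Tor}_1^\Lambda(D,P)=0$, so $\bar M_1\to\bar M_0$ is a monomorphism. Exactness
of $\bar A$ now gives $\epsilon(N)=0$. The functor \eqref{eq:stage} is also faithful,
so $\bar P\ne0$. By lemma \ref{lem:simple}\,(ii), $[P,N]=[\bar P,N]_{\bar A}\neq0$.
\end{proof}

\subsection{Bimodules on which two actions of the full centre agree}

The full centre acts on an $A$-bimodule $W$ in two ways. One is the action $\rho_W$ on
the underlying right module. The other is the left action of $A$, composed with
$\pi:Z(A)\to A$.

\begin{lemma}\label{lem:azumaya}
If these two actions coincide, then $W$ is a direct sum of copies of the bimodule $A$.
\end{lemma}

\begin{proof}
Choose a stage $P$ so large that $A,W\in\langle P\rangle$ and that the two actions
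already agree on $Z_P$. For $N\in\langle P\rangle$ put $V_N=\Hom_A(P,N)$. By
\eqref{eq:stage} and the naturality of $\rho$,
\begin{equation}\label{eq:VN}
 N\cong V_N\oti_\Lambda P\cong P\oti_{A_P}(V_N\oti_K A)
\end{equation}
as $Z_P$-$A$-bimodules, where $Z_P$ acts on $N$ by $\rho_N$. Taking $N=W$ describes
$W$ with the first action. Taking $N=A$ and applying $-\oti_A W$ shows that $W$ with
the second action is $P\oti_{A_P}(V_A\oti_K W)$.

The two actions agree, and $P$ is invertible by proposition \ref{prop:stage}. Hence
\[
 V_A\oti_K W\cong V_W\oti_K A
\]
as $A_P$-$A$-bimodules, and in particular as $A$-bimodules. Since $V_A\ne0$, the
bimodule $W$ is a direct summand of a sum of copies of the simple bimodule $A$.
\end{proof}

\subsection{Construction of the Morita equivalence}

\begin{proof}[Proof of (ii)$\,\Rightarrow$(i) in theorem \ref{thm:main}]
Let $f:Z(A)\to Z(B)$ be a morphism. Restricting the universal action of $Z(B)$ along
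$f$ gives a central family $\tau\in\Nat_B(Z(A))$. Its component $\tau_B$ is left
multiplication through the algebra map $\phi:Z(A)\to Z(B)\to B$.

\smallskip\noindent
a) \emph{A module functor $F$.} For a sufficiently large stage $P$, the map $\phi$
factors through an algebra map $Z_P\to B$. Define
\[
 F:\Cc_{A_P}\to\Cc_B,\qquad F(N)=[P,N]_{A_P}\oti_{Z_P}B .
\]
By proposition \ref{prop:stage} this is an equivalence followed by induction. So $F$ is
a right exact module functor, and its right adjoint $F^r$ is restriction followed by an
equivalence. In particular $F^r$ is exact and faithful.

\smallskip\noindent
b) \emph{$F$ intertwines $\rho$ and $\tau$.} For an $A_P$-module $N$, the map $\rho_N$
of the underlying $A$-module is $A_P$-linear by naturality. Identifying
$F(Z(A)\oti N)$ with $Z(A)\oti F(N)$, we claim that
\begin{equation}\label{eq:intertwine}
 F(\rho_N)=\tau_{F(N)} .
\end{equation}
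For $N=P$ we have $F(P)=B$, and both sides are left multiplication through $\phi$.
Since $\rho$ and $\tau$ both obey \eqref{eq:sigma}, the claim holds for $N=U\oti P$.
Every $A_P$-module is a quotient of such a module by lemma \ref{lem:morita}, and
\eqref{eq:intertwine} passes to quotients because $F$ is right exact.

\smallskip\noindent
c) \emph{An algebra $E$ in the Morita class of $B$.} Let $Y=F(A_P)$. By adjunction
$[Y,N]_B\cong F^r(N)$ as objects of $\Cc$, naturally in $N$. So $Y$ is a progenerator,
and $E=[Y,Y]_B$ is Morita equivalent to $B$. Applying $F$ to the left action of $A$ on
$A_P$ gives a left action on $Y$, that is, an algebra map $j:A\to E$.

As an $A$-bimodule, $A_P$ is a sum of copies of $A$. Hence $\rho_{A_P}$ is left
multiplication through $\pi$. By \eqref{eq:intertwine}, $\tau_Y$ is the action of
$Z(A)$ through $j\pi:Z(A)\to E$.

\smallskip\noindent
d) \emph{$E$ is of the form $R\oti_K A$.} Transport $\tau$ along
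$[Y,-]_B:\Cc_B\to\Cc_E$. We get a central family $\tau'\in\Nat_E(Z(A))$, and by c) its
component $\tau'_E$ is left multiplication through $j\pi$. Let $m_E$ be the product of
$E$. Lemma \ref{lem:formula}, applied first to $\tau'$ and then to $\rho$, gives
\[
 m_E\circ(j\pi\oti\id_E)=\tau'_E=m_E\circ(\id_E\oti j\pi)\circ\sigma_E=\rho_E ,
\]
where in the last term $E$ is a right $A$-module via $j$. Thus the $A$-bimodule $E$
satisfies the hypothesis of lemma \ref{lem:azumaya}.

Let $R=\Hom_{A|A}(A,E)$. This is the subalgebra of those elements of $\Hom(\one,E)$
which commute with $j$, and it is a finite-dimensional $K$-algebra. Multiplication
defines an algebra map $R\oti_K A\to E$. It is an isomorphism because $E$ is a sum of
copies of the simple bimodule $A$. By c), $B$ is Morita equivalent to $R\oti_K A$.
\end{proof}

\section{Two counterexamples}\label{sec:counter}

\subsection{The Delannoy category}

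We recall the construction of Harman and Snowden \cite{HS} in the form given in
\cite[sects.\,1.1, 2.3, 2.4]{HSS}. Let $G$ be the group of order-preserving bijections
of $\Rb$. It acts transitively on
$\Rb^{(m)}=\{(y_1,\dots,y_m)\mid y_1<\dots<y_m\}$. By a \emph{$G$-set} we mean a finite
disjoint union of such sets. Products of $G$-sets are again $G$-sets.

To each $G$-set $Y$ one associates an object $\Sc(Y)$. A morphism $\Sc(Y')\to\Sc(Y)$ is
a $G$-invariant function $t:Y\times Y'\to\Bbbk$, called its matrix. Composition is
\[
 (t\circ t')(y;y'')=\int t(y;y')\,t'(y';y'')\,dy' ,
\]
where the integral is taken with respect to the compactly supported Euler
characteristic. Thus a point has measure $1$, and a product of $n$ open intervals has
measure $(-1)^n$. The tensor product is $\Sc(Y)\oti\Sc(Y')=\Sc(Y\times Y')$, with the
Kronecker product on matrices. The \emph{Delannoy category} $\Dc$ is the idempotent
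completion of this category. Over any field it is a semisimple symmetric tensor category
with infinitely many simple objects \cite{HS,HSS}.

An invariant subset $T\subset Y$ gives a direct summand $\Sc(T)$ of $\Sc(Y)$. A morphism
maps $\Sc(T')$ into $\Sc(T)$ iff its matrix vanishes on $(Y\setminus T)\times T'$. A
$G$-map $u:Y\to Y'$ gives a pull-back $u^*:\Sc(Y')\to\Sc(Y)$ with matrix
$\delta(u(y),y')$.

Pull-back along the diagonal makes $\Sc(Y)$ a commutative algebra. The transposed matrix
is a bimodule map splitting the product, so this algebra is separable. As $\Dc$ is
semisimple, every ideal of $\Sc(Y)$ is the image of an idempotent module endomorphism.
Module endomorphisms are multiplications by invariant functions. Hence
\begin{equation}\label{eq:ideals}
 \text{the ideals of $\Sc(Y)$ are the $\Sc(T)$ with $T\subset Y$ invariant.}
\end{equation}

For a $G$-set $Q$ we also have the matrix algebra
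$\Sc(Q\times Q)\cong\Sc(Q)\oti\Sc(Q)^\vee$. The matrix of its product is given by the
rule $(p,q)\cdot(q',r)=\delta(q,q')\,(p,r)$. It acts from the right on $V=\Sc(Q)$ by
$q\cdot(q',r)=\delta(q,q')\,r$, and as a right module it equals $\Sc(Q)\oti V$. The
diagonal $\Delta\subset Q\times Q$ gives a subalgebra $\Sc(\Delta)\cong\Sc(Q)$. By
\eqref{eq:ideals}, the $\Sc(\Delta)$-sub-bimodules of $\Sc(Q\times Q)$ are the $\Sc(T)$
with $T\subset Q\times Q$ invariant.

\subsection{A family of simple algebras}

Fix $n\ge2$ and let $Q=\Rb^{(n)}$. Define a transitive relation on $Q$ by
\[
 p\prec q\quad\Longleftrightarrow\quad(-1)^i(q_i-p_i)>0\ \text{ for } i=1,\dots,n .
\]
Every point has predecessors and successors arbitrarily close to it. If $p\prec q$, then
$q_i<p_i<p_{i+1}<q_{i+1}$ for odd $i<n$, and $p_i<q_i<q_{i+1}<p_{i+1}$ for even $i<n$.
So $O=\{(p,q)\mid p\prec q\}$ is a single $G$-orbit. Writing $I_i(p,q)$ for the open
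interval between $p_i$ and $q_i$, we also see that these intervals are disjoint and that
\begin{equation}\label{eq:box}
 \{r\mid p\prec r\prec q\}=I_1(p,q)\times\dots\times I_n(p,q).
\end{equation}

Let $B=\Sc(\Delta\cup O)\subset\Sc(Q\times Q)$ be the incidence algebra of this order,
and let $J=\Sc(O)$. Since $\Delta$ and $O$ are orbits and $\Sc(\Delta)$ is not an ideal,
the only ideals of $B$ are $0$, $J$ and $B$. Let $e\in\Hom(\one,J)$ be $(-1)^n$ times
the characteristic function of $O$. The set \eqref{eq:box} has measure $(-1)^n$, so
$e^2=e$. It follows that $BeB=J$ and $JeB=J$. We define
\[
 A=A_n=eBe=eJe ,
\]
an algebra with unit $e$.

\begin{lemma}\label{lem:An-simple}
The algebra $A$ is simple.
\end{lemma}

\begin{proof}
Let $I\ne0$ be an ideal of $A$. Then $BIB$ is a non-zero ideal of $B$ contained in $J$,
so it equals $J$. Therefore $I=e(BIB)e=eJe=A$.
\end{proof}

As $Q$ is transitive, $V$ is simple over $\Sc(\Delta)$, and hence over $B$. The ideal
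$J$ acts non-trivially, so $VeB=VJ=V$. Let $W=Ve$, which is a non-zero $A$-module.

\begin{lemma}\label{lem:ff}
For $U,U'\in\Dc$, every $A$-module map $U'\oti W\to U\oti W$ has the form $c\oti\id_W$
for a unique $c:U'\to U$.
\end{lemma}

\begin{proof}
Uniqueness holds because $W\neq0$. For existence we may take $U=\Sc(Y)$ and
$U'=\Sc(Y')$.

\smallskip\noindent
a) \emph{The analogous statement holds for $B$ and $V$.} Let $t(y,q;y',q')$ be the matrix
of a $B$-module map $U'\oti V\to U\oti V$. Commuting with $\Sc(\Delta)$ forces
$t=s(y,y',q)\,\delta(q,q')$. Commuting with $J$ then gives $s(y,y',p)=s(y,y',q)$ whenever
$p\prec q$. So $s(y,y',-)$ is locally constant on the connected space $\Rb^{(n)}$, and
hence constant.

\smallskip\noindent
b) \emph{Every $A$-module map $g:U'\oti W\to U\oti W$ extends to a $B$-module map
$U'\oti V\to U\oti V$.} The action map $U'\oti W\oti_A eB\to U'\oti V$ is onto, and it
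becomes an isomorphism after multiplying by $e$ from the right. Its kernel $N$ therefore
obeys $Ne=0$, and so $NJ=0$. A non-zero $B$-module map $N\to U\oti V$ would give a
non-zero, hence surjective, map $U^\vee\oti N\to V$. This is impossible since $VJ\ne0$.
Thus the $B$-module map $U'\oti W\oti_A eB\to U\oti V$ induced by $g$ vanishes on $N$,
and it descends to the required extension.
\end{proof}

\begin{lemma}\label{lem:many}
The algebras $A_n$, $n\geq2$, lie in infinitely many Morita classes.
\end{lemma}

\begin{proof}
For an algebra $E$ in $\Dc$, let $\lambda(E)<\infty$ be the length of the lattice of
ideals of the tensor product algebra $\Sc(\Rb)\oti E$. Tensoring an invertible bimodule
with $\Sc(\Rb)$ gives an invertible bimodule, so $\lambda$ is a Morita invariant. It
suffices to show that $\lambda(A_n)\ge n$.

Let $B'=\Sc(\Rb)\oti B$. Its product is given by
$(y,p,q)\cdot(y',q',r)=\delta(y,y')\,\delta(q,q')\,(y,p,r)$. The sets
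\[
 T_i=\{(y,p,q)\mid p\prec q,\ y\in I_i(p,q)\},\qquad i=1,\dots,n,
\]
are invariant and disjoint. The interval $I_i(p,q)$ grows when $p$ is replaced by a
predecessor or $q$ by a successor, so $\Sc(T_i)$ is an ideal of $B'$.

Put $e'=1\oti e$ and $J'=B'e'B'=\Sc(\Rb)\oti J$. Since predecessors and successors
exist, the product map $J'\oti\Sc(T_i)\oti J'\to B'$ has a non-zero matrix. Its image is
$B'e'\Sc(T_i)e'B'$, so $e'\Sc(T_i)e'\ne0$. We have found $n$ non-zero ideals of
$e'B'e'=\Sc(\Rb)\oti A_n$ whose sum is direct.
\end{proof}

\subsection{The full centre of $A_n$}

\begin{prop}\label{prop:trivial}
The unit $\one\to Z(A_n)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $X=\Sc(T)$ for a $G$-set $T$, and let $\theta\in\Nat_A(X)$. By lemma \ref{lem:ff},
$\theta_{U\oti W}=c_U\oti\id_W$ for morphisms $c_U:X\oti U\to U$ natural in $U\in\Dc$. For
$U=\Sc(Y)$ we write $c_Y(y;x,y')$ for the matrix of $c_U$.

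\smallskip\noindent
a) \emph{If $c_{Y\times Q}(y,p;x,y',p')\ne0$, then $p'_1\le p_1$ and $p'_2\ge p_2$.} Let
$U=\Sc(Y)$. The object $U\oti Je$ is an $A$-submodule of $U\oti\Sc(Q)\oti W$. By
naturality of $\theta$, the map $c_{Y\times Q}\oti\id_W$ sends $X\oti U\oti Je$ into
$U\oti Je$. Its extension $c_{Y\times Q}\oti\id_V$ is $B$-linear and $JeB=J$, so this
extension sends $X\oti U\oti J$ into $U\oti J$. In terms of matrices,
\[
 c_{Y\times Q}(y,p;x,y',p')\ne0\ \text{ and }\ p'\prec q
 \quad\Longrightarrow\quad p\prec q .
\]
Letting $q$ tend to $p'$ gives $(-1)^i(p'_i-p_i)\ge0$ for all $i$.

\smallskip\noindent
b) \emph{$c_U=c_\one\oti\id_U$ for all $U$.} It is enough to treat $U=\Sc(Y)$ with
$Y=\Rb^{(m)}$. Naturality of $c$ with respect to the pull-back along $Y\times Q\to Y$
gives
\begin{equation}\label{eq:marginal}
 c_Y(y;x,y')=\int c_{Y\times Q}(y,p;x,y',p')\,dp'\qquad\text{for every } p\in Q .
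\end{equation}
Naturality with respect to the projections onto orbits shows that the integrand vanishes
unless $(y,p)$ and $(y',p')$ lie in the same orbit.

Suppose that $c_Y(y;x,y')\ne0$ and fix $j$. Choose $p$ with $p_1=y_j$. By
\eqref{eq:marginal} the integrand is non-zero at some $p'$. Then $p'_1=y'_j$, and a) gives
$y'_j\le y_j$. Choosing $p$ with $p_2=y_j$ instead gives $y'_j\ge y_j$. Hence $y=y'$, and
$c_Y(y;x,y')=\gamma(x,y)\,\delta(y,y')$ for some function $\gamma$. Naturality with
respect to the pull-back along the map from $Y$ to a point yields
$\gamma(x,y)=c_\one(x)$.

\smallskip\noindent
c) \emph{$\Hom(X,\one)\to\Hom(X,Z(A))$ is bijective for all $X\in\Dc$.} Injectivity is
clear. For surjectivity we may assume $X=\Sc(T)$. By b), $\theta_M=c_\one\oti\id_M$ for
$M=U\oti W$. The free module $U\oti A$ is a submodule of $U\oti\Sc(Q)\oti W$, and every
module is a quotient of a free one. So the same formula holds for all $M$.

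\smallskip\noindent
d) \emph{$Z(A)\cong\one$.} Since $Z_P$ has finite length, the images of the maps
$Z_{P'}\to Z_P$ stabilise to a subalgebra $Z_P^\infty$. These subalgebras form a system
with limit $Z(A)$ and with epimorphic transition maps. As $\Dc$ is semisimple, the spaces
$\Hom(X,Z_P^\infty)$ form an inverse system of finite-dimensional vector spaces with
surjective maps. Its limit $\Hom(X,Z(A))$ therefore maps onto each term. Taking
$X=Z_P^\infty$ and using c), we see that the unit $\one\to Z_P^\infty$ is an epimorphism,
and hence an isomorphism.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:counter}]
Lemmas \ref{lem:An-simple} and \ref{lem:many} and proposition \ref{prop:trivial} give the
first assertion. Suppose that $A=A_n$ is exact. Then $W$ is a progenerator by lemma
\ref{lem:simple}\,(ii), and $[W,W]_A\cong\one$ by lemma \ref{lem:ff}. So $A$ is Morita
equivalent to $\one$, and $Z(\one)\cong Z(A)\cong\one$. But $\Hom(\one,Z(\one))$ is the
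space of natural endomorphisms of $\id_\Dc$, which is infinite-dimensional.
\end{proof}

\subsection{The full centre as an ind-object}

Let $Z^{\mathrm{ind}}(A)$ be the ind-object representing the restriction of $\Nat_A$ to
$\Cc$. For finite $\Cc$ it equals $Z(A)$. In general it carries less information.

\begin{prop}\label{prop:ind}
There is a Tannakian category over $\mathbb{C}$ with a simple non-degenerate algebra $A$
such that $Z^{\mathrm{ind}}(A)\cong\one\cong Z^{\mathrm{ind}}(\one)$, although $A$ is not
Morita equivalent to $\one$.
\end{prop}

\begin{proof}
Let $H_\pm$ be the algebra generated by $x,y,g,h$ with relations
\[
 g^2=h^2=1,\quad gh=\pm hg,\quad gx=-xg,\quad gy=yg,\quad hx=xh,\quad hy=-yh .
\]
Let $\mathcal{M}_\pm$ be the category of finite-dimensional $H_\pm$-modules on which all
sufficiently long words in $x,y$ vanish. Taking $x,y$ primitive and $g,h$ group-like makes
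$\Cc=\mathcal{M}_+$ a Tannakian category and $\mathcal{M}_-$ a $\Cc$-module category. The
category $\mathcal{M}_+$ has four simple objects. The category $\mathcal{M}_-$ has only
one, say $U$, and $U$ is two-dimensional. The matrix algebra $A=U\oti U^*$ is a simple
non-degenerate algebra in $\Cc$, and $M\mapsto M\oti U^*$ is an equivalence
$\mathcal{M}_-\simeq\Cc_A$ of module categories. So $A$ is not Morita equivalent to $\one$.

Let $\theta_M:X\oti M\to M$ be a natural family on $\mathcal{M}_\pm$, with $X\in\Cc$. For
$v\in X$, the maps $\theta_M(v\oti-)$ form a natural endomorphism of the forgetful functor
to vector spaces. This is the action of an element $z(v)=\sum_\gamma w_\gamma\gamma$, where
$\gamma\in\{1,g,h,gh\}$ and the $w_\gamma$ are non-commutative power series in $x,y$.
Linearity of $\theta$ gives $z(xv)=[x,z(v)]$ and $z(yv)=[y,z(v)]$. Hence $z(v)$ is killed by
powers of $[x,-]$ and $[y,-]$.

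On the coefficient $w_\gamma$, the map $[x,-]$ acts as $w\mapsto xw-\chi wx$, where
$\gamma x=\chi\,x\gamma$. Let $u$ be a word beginning and ending in $y$. On the span of the
words $x^aux^b$ this operator is multiplication by $s-\chi t$ in the polynomial ring
$\mathbb{C}[s,t]$, so it is injective. On polynomials in $x$ it is multiplication by
$(1-\chi)x$. Working degree by degree, we find that $w_\gamma$ is a series in $x$ alone and
vanishes unless $\gamma$ commutes with $x$. The same holds for $y$. So $z(v)$ is a scalar,
and $\Nat_A(X)=\Nat_\one(X)=\Hom(X,\one)$.
\end{proof}

\end{document}
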